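\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Fil}{Fil}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\Qp}{\mathbb{Q}_p}
\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\Fpb}{\overline{\mathbb{F}}_p}
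\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\title{Supersingular representations with infinitely many self-extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study extensions between irreducible admissible representations of $p$-adic reductive groups in characteristic $p$. Our main result is that the groups $\Ext^1$ need not be finite dimensional. For every finite extension $F\neq\Qp$ of $\Qp$, and every algebraically closed field of infinite transcendence degree over $\mathbb{F}_p$, we construct an irreducible admissible supersingular representation of $\GL_2(F)$ with an infinite dimensional space of self-extensions. It has no model over a field of finite transcendence degree. We deduce that finiteness fails for every split group over $F$ which is not a torus. Over an arbitrary field of characteristic $p$ we characterize the finitely presented representations of $\PGL_2(F)$ by a finiteness property of $\Ext^1$. We do not settle the finiteness question for irreducible representations over $\Fpb$.
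\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper is concerned with a basic finiteness problem in the mod $p$ representation theory of $p$-adic groups: how many extensions can there be between two irreducible admissible representations? We answer it, for large coefficient fields, by differentiating a family of supersingular representations at its generic point. The proof also gives a homological interpretation of the theorem of Schraen and Wu that supersingular representations are not finitely presented.

Let us first recall what is known. For complex coefficients, the $\Ext$ groups between irreducible smooth representations of a $p$-adic reductive group are finite dimensional, see \cite{SS97}. In characteristic $p$, the irreducible admissible representations of $\GL_2(\Qp)$ were classified by Barthel--Livn\'e and Breuil \cite{BL94,Bre03}. Their extensions were studied by Colmez, Emerton, Breuil--Pa\v{s}k\={u}nas and Pa\v{s}k\={u}nas \cite{Col10,Eme10b,BP12,Pas10}, see also \cite{DEG22}. These groups are finite dimensional, which is essential for the deformation-theoretic approach to the $p$-adic local Langlands correspondence. For a general group, the classification of \cite{AHHV17} and the work of Hauseux \cite{Hau18} reduce many questions on extensions to supersingular representations of Levi subgroups. The same holds for the universal deformation rings of \cite{Sch13,HSS18}, which are noetherian exactly when the space of self-extensions is finite dimensional. This leads to the following problem.

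\begin{question}\label{Question}
Let $\mathcal{G}$ be the group of points of a connected reductive group over a finite extension of $\Qp$, and let $k$ be an algebraically closed field of characteristic $p$. Is $\Ext^1_{\mathcal{G}}(\pi_1,\pi_2)$ finite dimensional for all irreducible admissible representations $\pi_1,\pi_2$ of $\mathcal{G}$ over $k$?
\end{question}

The answer is positive when $\pi_1$ is finitely presented (Lemma \ref{LemFP}), which covers $\GL_2(\Qp)$. By \cite{Schr15,Wu21}, this argument does not apply to any supersingular representation of $\GL_2(F)$ when $F\neq\Qp$. These groups are known to behave badly in other respects. Breuil and Pa\v{s}k\={u}nas \cite{BP12} found families of supersingular representations which are distinguished by finitely many parameters, and there are irreducible smooth representations which are not admissible \cite{Le19,LS26}. To our knowledge, however, no counterexample to Question \ref{Question} has appeared.

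From now on $F$ is a finite extension of $\Qp$ with residue field $\Fq$, and $G=\PGL_2(F)$. We present the results in three paragraphs: first the counterexample, then the homological statement on which it rests, and finally the consequences for other groups and for small coefficient fields.

\subsubsection*{Self-extensions of supersingular representations}

Our main theorem gives a negative answer to Question \ref{Question}.

\begin{theorem}[Theorem \ref{ThmMain}]\label{ThmIntroMain}
Suppose that $F\neq\Qp$, and let $k$ be an extension of $\Fq$ of infinite transcendence degree. There is an absolutely irreducible admissible supersingular representation $\pi$ of $G$ over $k$ such that:
\begin{enumerate}
\item The space $\Ext^1_G(\pi,\pi)$ is infinite dimensional.
\item For every $r\geq 1$, there is a deformation of $\pi$ over $k[[y_1,\dots,y_r]]$ whose $r$ first order classes in $\Ext^1_G(\pi,\pi)$ are linearly independent.
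\item The representation $\pi$ has no model over a subfield of $k$ of finite transcendence degree.
\end{enumerate}
\end{theorem}

For instance, $k$ can be $\Fq((T))$ or any uncountable algebraically closed field of characteristic $p$. All the extensions in the theorem are representations of $\GL_2(F)$ with trivial central character.

The idea is the following. The group $G$ is an amalgam of two compact open subgroups $K_0$ and $K_1$ along an Iwahori subgroup $I$. Following Pa\v{s}k\={u}nas \cite{Pas04}, one obtains an admissible representation $\Omega$ of $G$ by gluing an injective representation of $K_0$ to an injective representation of $K_1$. The gluing depends on infinitely many parameters. An irreducible subrepresentation $\pi\subset\Omega$ has no reason to deform with $\Omega$. But it does so when the parameters are algebraically independent, since each first order variation of a parameter then comes from a derivation of the field of definition. We thus get self-extensions of $\pi$, and we detect them in $\Ext^1_G(\pi,\Omega)$. This use of a generic point is analogous to Schofield's study of subrepresentations of general representations of quivers \cite{Scho92}.

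\subsubsection*{A homological criterion for finite presentation}

For this strategy to work, the group $\Ext^1_G(\pi,\Omega)$ must be large. Call $\Omega$ a \emph{test representation} if it is admissible and its restrictions to $K_0$ and $K_1$ are injective cogenerators (Definition \ref{DefTest}). The next result holds over any field of characteristic $p$.

\begin{theorem}[Theorem \ref{ThmCriterion}]\label{ThmIntroCriterion}
Let $\pi$ be a finitely generated smooth representation of $G$ and let $\Omega$ be a test representation. Then $\Ext^1_G(\pi,\Omega)$ is finite dimensional if and only if $\pi$ is finitely presented. Otherwise its dimension is uncountable.
\end{theorem}

For example, if $F\neq\Qp$ and $\Gamma\subset G$ is a torsion-free cocompact lattice, then $H_1(\Gamma,\pi)$ is infinite dimensional for every supersingular representation $\pi$ over $\Fpb$, see Corollary \ref{CorLattice}.

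\subsubsection*{Other groups and small coefficient fields}

Parabolic induction carries the counterexample to many other groups.

\begin{corollary}[Corollary \ref{CorGroups}]
Let $k$ be algebraically closed of infinite transcendence degree over $\mathbb{F}_p$. Question \ref{Question} has a negative answer over $k$ for every split connected reductive group over $F\neq\Qp$ which is not a torus.
\end{corollary}

Our proof of Theorem \ref{ThmIntroMain} needs the hypothesis on $k$, and we do not prove it for $\Fpb$ or for finite fields. For such fields we only obtain the following alternative.

\begin{corollary}[Corollary \ref{CorSmall}]
Suppose that $F\neq\Qp$ and let $k$ be any extension of $\Fq$. Then either $\Ext^1_G(\pi_1,\pi_2)$ is infinite dimensional for some irreducible admissible $\pi_1,\pi_2$ over $k$, or some finitely generated admissible representation of $G$ over $k$ has infinite length.
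\end{corollary}

For $\GL_2(\Qp)$ and finite $k$, finitely generated admissible representations have finite length \cite[\S 2.3]{Eme10a}.

\subsection*{Outline of the paper}
Section \ref{SecPrelim} collects standard facts. Section \ref{SecCriterion} proves Theorem \ref{ThmIntroCriterion} by an Euler characteristic computation on the tree of $G$. In Section \ref{SecFamily} we put the construction of Pa\v{s}k\={u}nas in a family and show that the resulting irreducible representations are not finitely presented. Section \ref{SecGeneric} contains the proof of Theorem \ref{ThmIntroMain}, and Section \ref{SecConsequences} that of the two corollaries.

\subsection*{Conventions}
The letter $k$ denotes a field of characteristic $p$, with the discrete topology. All representations are smooth, and $\Ext$ groups are computed in the category of smooth representations over the field under consideration. Cohomology of profinite groups is continuous cohomology. We write $\ind$ for compact induction.

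\section{Preliminaries}\label{SecPrelim}

Nothing in this section is new. We fix the notation for $G$ in \S\ref{ssNotation}, recall the finiteness properties of admissible representations in \S\ref{ssAdmissible}, and review weights and supersingular representations in \S\ref{ssWeights}.

\subsection{General notations}\label{ssNotation}

Let $\cO$ be the ring of integers of $F$, let $\varpi$ be a uniformizer and put $d=[F:\Qp]$. We denote matrices and their images in $G$ in the same way. Set
\[
s=\mat{0}{1}{1}{0},\qquad \Pi=\mat{0}{1}{\varpi}{0},\qquad t=s\Pi=\mat{\varpi}{0}{0}{1},\qquad U=\mat{1}{F}{0}{1},\qquad U_0=\mat{1}{\cO}{0}{1}.
\]
Let $K_0=\PGL_2(\cO)$, let $I\subset K_0$ be the subgroup of matrices which are upper triangular modulo $\varpi$, and let $I^+$ be the pro-$p$ Sylow subgroup of $I$. The element $\Pi$ has order $2$, normalizes $I$ and acts by inversion on $I/I^+\cong\Fq^\times$. We put $K_1=I\rtimes\langle\Pi\rangle$.

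The graph with vertices $G/K_0\sqcup G/K_1$ and edges $G/I$ is the barycentric subdivision of the Bruhat--Tits tree. Hence $G=K_0*_IK_1$, see \cite{Ser80}. A representation of $G$ is therefore a vector space with smooth actions of $K_0$ and $K_1$ which agree on $I$.

\subsection{Admissible and finitely presented representations}\label{ssAdmissible}

Let $J$ be a compact $p$-adic Lie group. The representation $C^\infty(J,k)$ is injective, and restriction to an open subgroup preserves injective objects. A representation of $J$ is admissible if and only if it embeds in a finite sum of copies of $C^\infty(J,k)$. The Iwasawa algebra $k[[J]]$ is noetherian, and duality identifies admissible representations with finitely generated $k[[J]]$-modules; see \cite[\S 1]{Koh17} for arbitrary $k$. We will use the following consequences:
\begin{itemize}
\item Admissible representations are stable under subquotients and extensions.
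\item If $V$ is admissible and $W$ is finite dimensional, then all the spaces $\Ext^i_J(W,V)$, and in particular the $H^i(J,V)$, are finite dimensional.
\item An admissible injective representation is a direct summand of some $C^\infty(J,k)^r$, so it stays injective after extending $k$.
\end{itemize}

A representation $\pi$ of $G$ is \emph{finitely presented} if there is an exact sequence $P_1\to P_0\to\pi\to0$ in which each $P_i$ is a finite sum of representations $\ind_J^GW$, with $J$ compact open and $W$ finite dimensional. Equivalently, $\pi$ is a quotient of some $\ind_{K_0}^GW$, with $W$ finite dimensional, by a finitely generated subrepresentation.

\begin{lemma}\label{LemFP}
If $\pi$ is finitely presented and $V$ is admissible, then $\Ext^1_G(\pi,V)$ is finite dimensional.
\end{lemma}

\begin{proof}
Let $R$ be the kernel of $P_0\to\pi$. In the exact sequence $\Hom_G(R,V)\to\Ext^1_G(\pi,V)\to\Ext^1_G(P_0,V)$, the first term embeds in $\Hom_G(P_1,V)$. Both outer terms are thus finite dimensional, by Frobenius reciprocity.
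\end{proof}

\subsection{Weights and supersingular representations}\label{ssWeights}

Assume that $k$ contains $\Fq$. A \emph{weight} is an irreducible representation of $K_0$. There are finitely many weights, they are absolutely irreducible, and they are defined over $\Fq$. We need the following facts, see \cite{BL94} and \cite[\S 3]{Pas04}.
\begin{itemize}
\item For a weight $\sigma$, the space $\sigma^{I^+}=\sigma^{U_0}$ is a line. We fix a basis $v_\sigma$ of it over $\Fq$ and write $\chi_\sigma$ for the character by which $I$ acts on it. The vector $sv_\sigma$ generates $\sigma$ under $U_0$.
\item Let $\chi$ be a character of $I$. If $\chi\neq\chi^{-1}$, exactly one weight satisfies $\chi_\sigma=\chi$, and it has dimension $>1$. If $\chi=\chi^{-1}$, exactly two weights do. They have dimensions $1$ and $q$, and their direct sum is $\Ind_I^{K_0}\chi$.
\end{itemize}
Thus for each weight $\sigma$ there is a unique weight $\sigma'\not\cong\sigma$ with $\chi_{\sigma'}=\chi_\sigma^{-1}$. We have $\sigma''=\sigma$, and at least one of $\sigma$, $\sigma'$ has dimension $>1$.

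An absolutely irreducible admissible representation of $G$ is \emph{supersingular} if, over an algebraic closure of $k$, it is not a subquotient of a principal series. By \cite{BL94}, the irreducible subquotients of principal series are the characters, the irreducible principal series and the twists of the Steinberg representation. The first two kinds have nonzero $U$-coinvariants, and the last has a one dimensional space of $I^+$-invariants. The hypothesis $F\neq\Qp$ enters our proofs only through the next theorem.

\begin{theorem}[Schraen \cite{Schr15} for $d=2$, Wu \cite{Wu21} in general]\label{ThmWu}
If $F\neq\Qp$, no supersingular representation of $G$ over $\Fpb$ is finitely presented.
\end{theorem}

\section{Extensions by test representations}\label{SecCriterion}

In this section $k$ is any field of characteristic $p$.

\begin{definition}\label{DefTest}
A \emph{test representation} is an admissible representation $\Omega$ of $G$ such that, for $i=0,1$, the restriction $\Omega|_{K_i}$ is injective and $\Hom_{K_i}(\tau,\Omega)\neq0$ for every nonzero finite dimensional representation $\tau$ of $K_i$.
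\end{definition}

Our aim is the following result.

\begin{theorem}\label{ThmCriterion}
Let $\pi$ be a finitely generated representation of $G$ and let $\Omega$ be a test representation. If $\pi$ is finitely presented, then $\Ext^1_G(\pi,\Omega)$ is finite dimensional. If it is not, then $\Ext^1_G(\pi,\Omega)\cong k^{\mathbb{N}}$.
\end{theorem}

\begin{corollary}\label{CorLattice}
Let $\Gamma\subset G$ be a torsion-free cocompact lattice. A finitely generated representation $\pi$ of $G$ is finitely presented if and only if $H_1(\Gamma,\pi)$ is finite dimensional.
\end{corollary}

\begin{proof}
The group $K_i$ acts freely on $\Gamma\backslash G$, with finitely many orbits. Hence $\Omega=C^\infty(\Gamma\backslash G,k)$ is a test representation. By Shapiro's lemma, $\Ext^1_G(\pi,\Omega)=\Ext^1_\Gamma(\pi,k)$ is the dual of $H_1(\Gamma,\pi)$.
\end{proof}

We fix $\pi$ and $\Omega$ as in Theorem \ref{ThmCriterion} for the rest of the section.

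\subsection{Diagrams and their relations}\label{ssDiagrams}

We use the language of diagrams, as in \cite{Pas04,Hu12}.

\begin{definition}
A \emph{diagram in $\pi$} is a triple $D=(D_0,D_1,D_I)$ of subspaces of $\pi$ such that $D_i$ is stable under $K_i$, and $D_I\subset D_0\cap D_1$ is stable under $I$. It is \emph{finite} if the three spaces are finite dimensional. We let $H(D)$ be the cokernel of
\[
\partial_D\colon\ind_I^GD_I\to\ind_{K_0}^GD_0\oplus\ind_{K_1}^GD_1,\qquad g\otimes v\mapsto(g\otimes v,\,-g\otimes v).
\]
\end{definition}

The map $\partial_D$ is injective. Indeed, a finite nonempty set of edges of a tree contains an edge with an endpoint lying on no other edge of the set. For $D=(\pi,\pi,\pi)$, the map $\partial_D$ is the tensor product of $\pi$ with the chain complex of the tree, so that $H(D)=\pi$.

The following operation on finite diagrams is a linear analogue of the foldings of Stallings \cite{Sta83}. The \emph{move at $0$} replaces $D$ by the finite diagram $D'\supset D$ given by
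\[
D'_0=D_0+k[K_0]D_1,\qquad D'_1=D'_I=D_1.
\]
Its \emph{module of relations} is the finite dimensional representation $\tau$ of $K_0$ defined by the exact sequence
\begin{equation}\label{eqTau}
0\to\tau\to\ind_I^{K_0}(D_1/D_I)\to D'_0/D_0\to0.
\end{equation}
The move at $1$ is defined by exchanging the indices $0$ and $1$.

\begin{lemma}\label{LemMove}
If $D'$ is obtained from $D$ by the move at $i$, with module of relations $\tau$, there is an exact sequence
\[
0\to\ind_{K_i}^G\tau\to H(D)\to H(D')\to0.
\]
\end{lemma}

\begin{proof}
Say $i=0$. The quotient of the two-term complex $\partial_{D'}$ by the subcomplex $\partial_D$ is obtained by applying the exact functor $\ind_{K_0}^G$ to the surjection in \eqref{eqTau}. Since $\partial_{D'}$ is injective, the snake lemma gives the result.
\end{proof}

Let $D^0$ be a finite diagram such that $D^0_0$ generates $\pi$. Applying the moves at $0$ and at $1$ alternately, we get finite diagrams
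\begin{equation}\label{eqSequence}
D^0\subset D^1\subset D^2\subset\cdots.
\end{equation}
Write $i_n\in\{0,1\}$ for the index of the move from $D^n$ to $D^{n+1}$, and $\tau_n$ for its module of relations. We have $D^n_0+D^n_1\subset D^{n+2}_I$. The unions of the $D_0^n$, of the $D_1^n$ and of the $D_I^n$ therefore coincide. This common union is stable under $K_0$ and $K_1$, so it equals $\pi$. It follows that
\begin{equation}\label{eqColimit}
\varinjlim_nH(D^n)=\pi.
\end{equation}
In particular, if $\pi$ is not finitely presented, then $\tau_n\neq0$ for infinitely many $n$.

\subsection{The Euler characteristic of a diagram}

For a diagram $D$ in $\pi$, put
\[
\cE(D)=\coker\bigl(\Hom_{K_0}(D_0,\Omega)\oplus\Hom_{K_1}(D_1,\Omega)\to\Hom_I(D_I,\Omega)\bigr),
\]
where the map is the difference of the two restrictions. We write $\cE(\pi)$ when $D=(\pi,\pi,\pi)$. Since $\Omega|_I$ is injective, the restriction map $\cE(D')\to\cE(D)$ is surjective whenever $D\subset D'$.

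\begin{lemma}\label{LemGluing}
Given an extension $0\to\Omega\to E\to\pi\to0$, choose a $K_i$-equivariant section $s_i\colon\pi\to E$ for $i=0,1$. The map $E\mapsto s_1-s_0$ is an isomorphism $\Ext^1_G(\pi,\Omega)\xrightarrow{\sim}\cE(\pi)$.
\end{lemma}

\begin{proof}
The sections exist because $\Omega|_{K_i}$ is injective. The class of $s_1-s_0$ does not depend on them, and it is linear in $E$. If it vanishes, we can arrange that $s_0=s_1$, and this section is $G$-equivariant. Conversely, let $f\in\Hom_I(\pi,\Omega)$. Let $K_0$ act diagonally on $\Omega\oplus\pi$, and let $K_1$ act by the conjugate of the diagonal action under $\mat{1}{f}{0}{1}$. The two actions agree on $I$, and the resulting extension has class $f$.
\end{proof}

\begin{proposition}\label{PropGrowth}
If $\pi$ is not finitely presented, then $\dim\cE(D^n)\to\infty$ along the sequence \eqref{eqSequence}.
\end{proposition}

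\begin{proof}
For a finite diagram $D$ consider the integer
\[
e(D)=\dim\Hom_I(D_I,\Omega)-\dim\Hom_{K_0}(D_0,\Omega)-\dim\Hom_{K_1}(D_1,\Omega).
\]
Clearly $\dim\cE(D)\geq e(D)$. Suppose that $D'$ is obtained from $D$ by the move at $0$. The functors $\Hom_I(-,\Omega)$ and $\Hom_{K_0}(-,\Omega)$ are exact, so Frobenius reciprocity and \eqref{eqTau} give
\[
e(D')-e(D)=\dim\Hom_I(D_1/D_I,\Omega)-\dim\Hom_{K_0}(D'_0/D_0,\Omega)=\dim\Hom_{K_0}(\tau,\Omega).
\]
The same computation applies to the move at $1$. Hence
\[
e(D^n)=e(D^0)+\sum_{m<n}\dim\Hom_{K_{i_m}}(\tau_m,\Omega).
\]
Infinitely many $\tau_m$ are nonzero, and each of them contributes at least $1$, because $\Omega$ is a test representation.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmCriterion}]
The first assertion is Lemma \ref{LemFP}. Inverse limits are exact on systems of finite dimensional vector spaces, so $\cE(\pi)=\varprojlim_n\cE(D^n)$. The transition maps are surjective. The second assertion now follows from Lemma \ref{LemGluing} and Proposition \ref{PropGrowth}.
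\end{proof}

\section{A family of supersingular representations}\label{SecFamily}

We now construct test representations depending on infinitely many parameters (\S\ref{ssGluing} and \S\ref{ssParameters}), and study their irreducible subrepresentations (\S\ref{ssIrreducible}).

\subsection{Gluing injective envelopes}\label{ssGluing}

The construction of this paragraph is that of Pa\v{s}k\={u}nas \cite{Pas04}, applied to all the weights at once; see \cite{HKV20} for other groups of rank one. We work over $\Fq$. Let $\Omega$ be an injective envelope, among representations of $K_0$, of the direct sum $\bigoplus_\sigma\sigma$ of all the weights. It is admissible.

\begin{lemma}\label{LemOmega}
The action of $I$ on $\Omega$ extends to an action $\rho_1$ of $K_1$ for which $\Omega$ is injective and $\rho_1(\Pi)v_\sigma=v_{\sigma'}$ for every weight $\sigma$.
\end{lemma}

\begin{proof}
The space $\Omega^{I^+}$ is a direct sum of characters of $I$. The multiplicity of $\chi$ in it is $\dim\Hom_{K_0}(\Ind_I^{K_0}\chi,\Omega)$, which is the length of $\Ind_I^{K_0}\chi$. By duality this number is the same for $\chi$ and $\chi^{-1}$, and it equals $2$ if $\chi=\chi^{-1}$. We can therefore complete the $v_\sigma$ to a basis of $\Omega^{I^+}$ made of pairs of eigenvectors with inverse characters, the $\{v_\sigma,v_{\sigma'}\}$ being among the pairs. Let $\Pi$ exchange the two members of each pair. This identifies $\Omega^{I^+}$ with $\Ind_I^{K_1}W$, where $W$ is spanned by one member of each pair.

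Let $\widetilde W$ be an injective envelope of $W$ among representations of $I$. Then $\Omega'=\Ind_I^{K_1}\widetilde W$ is injective for $K_1$, and $\Omega'|_I=\widetilde W\oplus\Pi\widetilde W$ is an injective envelope of $W\oplus\Pi W=\Omega^{I^+}$. So is $\Omega|_I$, because it is injective and each of its nonzero subrepresentations meets $\Omega^{I^+}$. Hence the identity of $\Omega^{I^+}$ extends to an $I$-equivariant isomorphism $\Omega'\cong\Omega$, along which we transport the action of $K_1$.
\end{proof}

\subsection{The parameters}\label{ssParameters}

Let $\Fil_n\subset\Omega$ be the subspace killed by the $n$-th power of the augmentation ideal of $I^+$. These subspaces are finite dimensional and $I$-stable, they exhaust $\Omega$, and $\Fil_1=\Omega^{I^+}$. For each $n\geq1$ choose a basis of $\Hom_I(\Fil_{n+1}/\Fil_n,\Omega)$. By injectivity, each element of this basis extends to an $I$-equivariant endomorphism of $\Omega$ which kills $\Fil_n$. Enumerating these endomorphisms for all $n$, we get $a_1,a_2,\ldots\in\End_I(\Omega)$ such that:
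\begin{enumerate}
\item[(a)] Each $a_j$ kills $\Fil_1$, and hence maps $\Fil_{n+1}$ to $\Fil_n$ for all $n$.
\item[(b)] Each $\Fil_n$ is killed by all but finitely many $a_j$.
\item[(c)] For each $n$, the restrictions of the $a_j$ to $\Fil_n$ span $\Hom_I(\Fil_n/\Fil_1,\Omega)$.
\end{enumerate}
These properties are preserved by extension of the coefficient field.

\begin{definition}
Let $B$ be a commutative $\Fq$-algebra and let $b=(b_j)_{j\geq1}$ be a sequence in $B$. By (a) and (b), the sum
\[
u_b=1+\sum_jb_ja_j
\]
is an $I$-equivariant automorphism of $\Omega\otimes_{\Fq}B$. We denote by $\Omega_b$ the $B$-linear representation of $G$ on $\Omega\otimes_{\Fq}B$ for which $K_0$ acts through its given action on $\Omega$, and $K_1$ acts by $u_b\rho_1u_b^{-1}$.
\end{definition}

For a morphism of $\Fq$-algebras $\theta\colon B\to B'$ we have
\begin{equation}\label{eqBaseChange}
\Omega_b\otimes_{B,\theta}B'=\Omega_{\theta(b)}.
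\end{equation}
The automorphism $u_b$ is the identity on $\Fil_1$, so the relation $\Pi v_\sigma=v_{\sigma'}$ holds in every $\Omega_b$.

\subsection{The irreducible subrepresentations}\label{ssIrreducible}

Let $k$ be an extension of $\Fq$ and let $b$ be a sequence in $k$. For a weight $\sigma$, let $\pi_{\sigma,b}\subset\Omega_b$ be the subrepresentation generated by $\sigma$.

\begin{proposition}\label{PropFamily}
The following hold.
\begin{enumerate}
\item $\Omega_b$ is a test representation.
\item For some weight $\sigma$, the representation $\pi_{\sigma,b}$ is absolutely irreducible.
\item If $\pi_{\sigma,b}$ is absolutely irreducible, then it is supersingular. If moreover $F\neq\Qp$, it is not finitely presented.
\end{enumerate}
\end{proposition}

For $k=\Fpb$, the last assertion is Theorem \ref{ThmWu}. We need it for large fields, and we give a complete deduction, using an argument in the spirit of \cite{Schr15,Wu21}. The tool is Emerton's Hecke operator on $U_0$-cohomology \cite[\S 3]{Eme10b}. For a representation $V$ of $G$, this is the composite
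\[
h\colon H^i(U_0,V)\xrightarrow{\ t\ }H^i(tU_0t^{-1},V)\xrightarrow{\ \mathrm{cores}\ }H^i(U_0,V).
\]
It makes $H^\bullet(U_0,-)$ a $\delta$-functor with values in $k[h]$-modules. Since $U_0\cong\mathbb{Z}_p^d$, Poincar\'e duality identifies $H^d(U_0,V)$ functorially with the coinvariants $V_{U_0}$, and corestriction with the natural projection. Thus in degree $d$ the operator $h$ is, up to a fixed nonzero scalar, the endomorphism of $V_{U_0}$ induced by $t$. The next lemma is due to Emerton, and we recall its proof because $k$ is arbitrary.

\begin{lemma}\label{LemTorsion}
If $V$ is admissible, then $H^i(U_0,V)$ is a torsion $k[h]$-module for all $i$.
\end{lemma}

\begin{proof}
For $m\geq1$ let $J_m$ be the image in $G$ of $\mat{1+\varpi^m\cO}{\cO}{\varpi^m\cO}{1+\varpi^m\cO}$. These compact open subgroups decrease to $U_0$, so $H^i(U_0,V)$ is the union of the images of the finite dimensional spaces $H^i(J_m,V)$. Put $J'_m=J_m\cap tJ_mt^{-1}$. Then $J_m=U_0J'_m$ and $U_0\cap J'_m=tU_0t^{-1}$. By the double coset formula, restriction to $U_0$ intertwines $h$ with the operator
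\[
H^i(J_m,V)\xrightarrow{\ t\ }H^i(tJ_mt^{-1},V)\xrightarrow{\ \mathrm{res}\ }H^i(J'_m,V)\xrightarrow{\ \mathrm{cores}\ }H^i(J_m,V).
\]
The image of each $H^i(J_m,V)$ is therefore stable under $h$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{PropFamily}]
(1) The representation $\Omega_b$ is admissible and injective for $K_0$. It is injective for $K_1$ because $u_b$ intertwines $\rho_1$ with the action of $K_1$ on $\Omega_b$. A nonzero finite dimensional representation of $K_0$ surjects onto a weight, and every weight embeds in $\Omega_b$. A nonzero finite dimensional representation of $K_1$ has a nonzero map to $\Ind_I^{K_1}\chi$ for some character $\chi$. Writing $\chi=\chi_\sigma$, we have $\Ind_I^{K_1}\chi\cong kv_\sigma\oplus kv_{\sigma'}\subset\Omega_b$.

(2) Choose $\sigma$ such that $\pi_{\sigma,b}$ is minimal for inclusion. Let $k'$ be an extension of $k$ and let $V$ be a nonzero subrepresentation of $\pi_{\sigma,b}\otimes k'$. The $K_0$-socle of $\Omega_b\otimes k'$ is the multiplicity free sum of the weights, so $V$ contains one of its summands $\sigma_1$. Then $\pi_{\sigma_1,b}\otimes k'\subset V\subset\pi_{\sigma,b}\otimes k'$, and these inclusions are equalities by minimality.

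(3) Put $\pi=\pi_{\sigma,b}$. It contains $v_{\sigma'}=\Pi v_\sigma$, and hence the finite diagram $D^0$ with
\[
D^0_0=\sigma\oplus\sigma',\qquad D^0_1=D^0_I=kv_\sigma\oplus kv_{\sigma'}.
\]

\textit{Step 1. We have $H(D^0)_U=0$.} By the Iwasawa decomposition, it is enough to show that $\sigma$ and $\sigma'$ map to zero in $H(D^0)_U$. In $H(D^0)$ we have $tv_\sigma=sv_{\sigma'}$ and $tv_{\sigma'}=sv_\sigma$. By symmetry we may assume that $\dim\sigma>1$. The kernel of $\sigma\to\sigma_{U_0}$ is then nonzero, so it contains the line $\sigma^{U_0}$. Thus $v_\sigma$ maps to zero. So does $sv_{\sigma'}=tv_\sigma$, and so does $\sigma'$, which this vector generates under $U_0$. In particular $sv_\sigma=tv_{\sigma'}$ maps to zero, and so does $\sigma$.

Since $\pi$ is a quotient of $H(D^0)$, we get $\pi_U=0$. As $\dim\pi^{I^+}\geq2$, the representation $\pi$ is supersingular by \S\ref{ssWeights}.

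From now on $F\neq\Qp$. Suppose that $\pi$ is finitely presented, and form the sequence \eqref{eqSequence} starting from $D^0$. The kernel $R$ of $H(D^0)\to\pi$ is finitely generated. By \eqref{eqColimit} and Lemma \ref{LemMove}, only finitely many $\tau_n$ are nonzero.

\textit{Step 2. Some $\tau_n$ is nonzero.} Otherwise $\pi\cong H(D^0)$. The diagram $D^0$ is defined over $\Fq$, so $H(D^0)=H_0\otimes_{\Fq}k$ for a finitely presented representation $H_0$ over $\Fq$. This representation is absolutely irreducible and admissible, with $(H_0)_U=0$ and $\dim H_0^{I^+}\geq2$. Then $H_0\otimes\Fpb$ contradicts Theorem \ref{ThmWu}.

\textit{Step 3. The contradiction.} Let $n$ be the largest index with $\tau_n\neq0$, and put $Q=\ind_{K_{i_n}}^G\tau_n$. Then $H(D^{n+1})=\pi$, so $R$ surjects onto $Q=\ker(H(D^n)\to\pi)$. Consider the exact sequence of $k[h]$-modules
\[
H^{d-1}(U_0,\pi)\to R_{U_0}\to H(D^0)_{U_0}.
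\]
The first term is torsion by Lemma \ref{LemTorsion}. Since $U=\bigcup_mt^{-m}U_0t^m$, Step 1 says that $t$ is locally nilpotent on the last term. Hence $R_{U_0}$ is a torsion $k[t]$-module, and so is its quotient $Q_U$.

On the other hand, $Q_U$ is a direct sum indexed by $U\backslash G/K_{i_n}$. This is the set of $U$-orbits of vertices, or of edges, of the Bruhat--Tits tree. In both cases it is a copy of $\mathbb{Z}$ on which $t$ acts by a nontrivial translation. Each summand is the space of coinvariants of $\tau_n$ under a pro-$p$ group, so it is nonzero. Thus $Q_U$ is a nonzero torsion-free $k[t]$-module, a contradiction.
\end{proof}

\section{Self-extensions at the generic point}\label{SecGeneric}

In this section $F\neq\Qp$ and $k$ is an extension of $\Fq$ of infinite transcendence degree. Choose a sequence $x=(x_j)_{j\geq1}$ of algebraically independent elements of $k$ and put $L=\Fq(x_1,x_2,\ldots)$. We write $\Omega_{x,L}$ and $\Omega_x$ for the representations attached to $x$ over $L$ and over $k$. By Proposition \ref{PropFamily}, some weight $\sigma$ generates an absolutely irreducible subrepresentation $\pi_L\subset\Omega_{x,L}$. Then
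\[
\pi=\pi_L\otimes_Lk=\pi_{\sigma,x}\subset\Omega_x
\]
is absolutely irreducible, admissible, supersingular and not finitely presented.

For $j\geq1$ let $\theta_j\colon L\to k[\eps]=k[Y]/(Y^2)$ be the morphism $f\mapsto f+\eps\,\partial f/\partial x_j$. The representation $E_j=\pi_L\otimes_{L,\theta_j}k[\eps]$ is smooth and free over $k[\eps]$, and $E_j/\eps E_j=\pi$. Viewed as a representation over $k$, it defines a class $e_j\in\Ext^1_G(\pi,\pi)$.

\begin{theorem}\label{ThmMain}
With this notation, the following hold.
\begin{enumerate}
\item The classes $e_j$ span an infinite dimensional subspace of $\Ext^1_G(\pi,\pi)$.
\item For distinct indices $j_1,\ldots,j_r$, there is a smooth representation of $G$ on a free $k[[y_1,\ldots,y_r]]$-module which lifts $\pi$ and has first order classes $e_{j_1},\ldots,e_{j_r}$.
\item The representation $\pi$ has no model over a subfield of $k$ of finite transcendence degree.
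\end{enumerate}
\end{theorem}

\begin{proof}
Let $\iota\colon\pi\to\Omega_x$ be the inclusion and put $u=u_x$. We use the notation of Section \ref{SecCriterion} for the test representation $\Omega_x$, and we still write $\Fil_n$ for $\Fil_n\otimes k$.

\textit{Step 1. The image of $\iota_*e_j$ in $\cE(\pi)$ is the class of $a_ju^{-1}|_\pi$.} By \eqref{eqBaseChange}, the base change of the inclusion $\pi_L\subset\Omega_{x,L}$ along $\theta_j$ is a $k[\eps]$-linear equivariant map $E_j\to\Omega_{\theta_j(x)}$ which lifts $\iota$. It gives a morphism of extensions
\[
\begin{array}{ccccccccc}
0&\to&\pi&\xrightarrow{\ \eps\ }&E_j&\to&\pi&\to&0\\[2pt]
&&\big\downarrow{\scriptstyle\iota}&&\big\downarrow&&\big\downarrow{\scriptstyle\iota}&&\\[2pt]
0&\to&\Omega_x&\xrightarrow{\ \eps\ }&\Omega_{\theta_j(x)}&\to&\Omega_x&\to&0.
\end{array}
\]
Hence $\iota_*e_j$ is the pullback of the bottom row along $\iota$. The underlying space of $\Omega_{\theta_j(x)}$ is $\Omega\otimes k[\eps]$, and $u_{\theta_j(x)}=u+\eps a_j$. So the bottom row has the $K_0$-equivariant section $s_0(v)=v$ and the $K_1$-equivariant section
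\[
s_1(v)=(u+\eps a_j)u^{-1}v=v+\eps\,a_ju^{-1}v.
\]
The claim follows from Lemma \ref{LemGluing}.

\textit{Step 2. Let $c=(\dim\Fil_1)^2$. For every finite diagram $D$ in $\pi$, the maps $a_ju^{-1}|_{D_I}$ span a subspace of codimension at most $c$ in $\Hom_I(D_I,\Omega_x)$.} An $I$-equivariant map sends $D_I\cap\Fil_1$ to $\Fil_1$. The maps $f\in\Hom_I(D_I,\Omega_x)$ which vanish on $D_I\cap\Fil_1$ therefore form a subspace of codimension at most $c$. Take such an $f$ and choose $n$ with $D_I\subset\Fil_n$. By injectivity, $f$ extends to an $I$-equivariant map $\tilde f\colon\Fil_n\to\Omega_x$ which kills $\Fil_1$. The automorphism $u$ preserves $\Fil_n$ and $\Fil_1$. By property (c) of \S\ref{ssParameters}, the map $\tilde f\circ u$ is a finite linear combination $\sum_j\lambda_ja_j$ on $\Fil_n$. Thus $f=\sum_j\lambda_ja_ju^{-1}$ on $D_I$.

\textit{Step 3. Proof of \textup{(1)}.} Form a sequence \eqref{eqSequence} of finite diagrams in $\pi$. By Steps 1 and 2, the images of the $e_j$ under the linear map
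\[
\Ext^1_G(\pi,\pi)\xrightarrow{\ \iota_*\ }\Ext^1_G(\pi,\Omega_x)=\cE(\pi)\to\cE(D^n)
\]
span a subspace of dimension at least $\dim\cE(D^n)-c$. Since $\pi$ is not finitely presented, this tends to infinity with $n$ by Proposition \ref{PropGrowth}.

\textit{Step 4. Proof of \textup{(2)}.} Send $x_{j_i}$ to $x_{j_i}+y_i$ for $1\leq i\leq r$, and fix the other $x_j$. A nonzero polynomial in the $x_j$ is sent to a series with nonzero constant term, so this defines a morphism $\theta\colon L\to k[[y_1,\ldots,y_r]]$. The base change of $\pi_L$ along $\theta$ has the required properties.

\textit{Step 5. Proof of \textup{(3)}.} Let $P=\ind_{K_0}^G\sigma$, taken over $\Fq$. The space $\Hom_G(P\otimes k,\pi)=\Hom_{K_0}(\sigma,\pi)$ is a line. So all the surjections $P\otimes k\to\pi$ have the same kernel $N$. Let $L_0$ be the smallest subfield of $k$ containing $\Fq$ over which the subspace $N$ is defined. If $\pi$ has a model over a subfield $k_0\supset\Fq$, that model is a quotient of $P\otimes k_0$, and so $L_0\subset k_0$. In particular $L_0\subset L$, and $\pi_L$ has a model over $L_0$.

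It is thus enough to show that $L_0$ has infinite transcendence degree. If not, $L_0$ is algebraic over $L_0\cap\Fq(x_1,\ldots,x_m)$ for some $m$. The field $\Fq(x_1,\ldots,x_m)$ is algebraically closed in $L$, so it contains $L_0$. For $j>m$, the restriction of $\theta_j$ to $L_0$ is then the inclusion $L_0\subset k\subset k[\eps]$, and hence $e_j=0$. This contradicts (1).
\end{proof}

\begin{remark}\label{RemSmall}
Let $b$ be a sequence in an arbitrary extension of $\Fq$, and let $\pi_{\sigma,b}$ be absolutely irreducible. The first order variations of $b$ still give infinitely many independent classes in $\Ext^1_G(\pi_{\sigma,b},\Omega_b)$. Algebraic independence is used only to lift these classes to self-extensions of $\pi_{\sigma,b}$. This is the step that our method does not provide over $\Fpb$.
\end{remark}

\section{Other groups and small coefficient fields}\label{SecConsequences}

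We end with the two corollaries stated in the introduction.

\begin{corollary}\label{CorGroups}
Let $\mathbf{G}$ be a connected reductive group over a finite extension $F_0$ of $\Qp$, and let $\mathbf{P}$ be a parabolic $F_0$-subgroup with Levi quotient $\mathbf{M}$. Suppose that the adjoint group of $\mathbf{M}$ has a direct factor $\mathrm{Res}_{F/F_0}\PGL_2$ with $F\neq\Qp$. Let $k$ be algebraically closed of infinite transcendence degree over $\mathbb{F}_p$. Then there are irreducible admissible representations $\pi_1,\pi_2$ of $\mathbf{G}(F_0)$ over $k$ for which $\Ext^1(\pi_1,\pi_2)$ is infinite dimensional.
\end{corollary}

If $\mathbf{G}$ is split over $F_0\neq\Qp$ and is not a torus, the hypothesis holds for any Levi subgroup of semisimple rank one.

\begin{proof}
The homomorphism $\mathbf{M}(F_0)\to G$ is open. Its image $G'$ contains the image of $\mathrm{SL}_2(F)$, so it is normal of finite index. Let $\pi$ be as in Theorem \ref{ThmMain}. Its restriction to $G'$ is admissible of finite length. The kernel of $\Ext^1_G(\pi,\pi)\to\Ext^1_{G'}(\pi,\pi)$ is $H^1(G/G',\End_{G'}(\pi))$, which is finite dimensional. Hence $\Ext^1_{G'}(\pi,\pi)$ is infinite dimensional.

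Inflation from $G'$ to $\mathbf{M}(F_0)$ is exact and fully faithful, and it preserves admissibility and length. Parabolic induction is exact and fully faithful \cite{Vig16}. It takes admissible representations of finite length to admissible representations of finite length \cite{AHHV17}. An exact fully faithful functor is injective on $\Ext^1$. We thus get an admissible representation $V$ of $\mathbf{G}(F_0)$ of finite length with $\Ext^1(V,V)$ infinite dimensional. By d\'evissage, we can take $\pi_1$ and $\pi_2$ among its Jordan--H\"older factors.
\end{proof}

\begin{corollary}\label{CorSmall}
Suppose that $F\neq\Qp$ and let $k$ be any extension of $\Fq$. If every finitely generated admissible representation of $G$ over $k$ has finite length, then $\Ext^1_G(\pi_1,\pi_2)$ is infinite dimensional for some irreducible admissible $\pi_1,\pi_2$ over $k$.
\end{corollary}

\begin{proof}
Take $b=0$ in Proposition \ref{PropFamily}, and let $\pi_1=\pi_{\sigma,b}$ be absolutely irreducible. By Theorem \ref{ThmCriterion}, the space $\Ext^1_G(\pi_1,\Omega_b)$ has uncountable dimension. Let $W_n\subset\Omega_b$ be the subrepresentation generated by $\Fil_n$. It has finite length by hypothesis.

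Let $E$ be an extension of $\pi_1$ by $\Omega_b$, and let $E'\subset E$ be generated by a vector with nonzero image in $\pi_1$. Then $E'$ surjects onto $\pi_1$. It is admissible and finitely generated, so it has finite length. Hence $E'\cap\Omega_b\subset W_n$ for some $n$, and the class of $E$ comes from $\Ext^1_G(\pi_1,W_n)$. Thus $\Ext^1_G(\pi_1,\Omega_b)$ is the union of the images of the countably many spaces $\Ext^1_G(\pi_1,W_n)$, and one of these is infinite dimensional. We can take $\pi_2$ among the Jordan--H\"older factors of that $W_n$.
\end{proof}

\end{document}
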